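\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{span}

\title{A Short Proof for Overcomplete Tensor Decomposition\\ via Koszul--Young Flattenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kothari, Moitra and Wein proved that a tensor of format $n_1\times n_2\times n_3$ with generic components and rank at most $(1-\epsilon)(n_2+n_3)$ can be decomposed in polynomial time, with a certificate of uniqueness, when $n_1\le n_2\le n_3$, $n_1\to\infty$ and $n_3/n_2=O(1)$. We give a short, self-contained proof. Starting from the image of a Koszul--Young flattening, one linear system produces a space on which simultaneous diagonalization reveals the components. Success comes down to two rank conditions, which we check on a single tensor made of coordinate vectors and Vandermonde vectors.

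The proof needs no determinant expansions and no external algorithm for finding rank-1 matrices in a subspace. It also improves the explicit bound on the rank, removes $n_3/n_2$ from the exponent of the runtime, and applies to symmetric tensors.
\end{abstract}

\tableofcontents

\section{Introduction}

A third-order \emph{tensor} is an array $T\in\RR^{n_1\times n_2\times n_3}$. For vectors $a,b,c$, the tensor $a\otimes b\otimes c$ has entries $a_ib_jc_k$. A \emph{decomposition} of $T$ into $r$ terms is an identity
\begin{equation}\label{eq:decomp}
T=\sum_{\ell=1}^r a^{(\ell)}\otimes b^{(\ell)}\otimes c^{(\ell)},
\end{equation}
and the vectors in it are its \emph{components}. The least possible $r$ is the \emph{rank} of $T$. We assume that the components are generic, and we are concerned with the \emph{overcomplete} case, where $r$ exceeds all three dimensions. There are three tasks.
\begin{itemize}
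\item {\bf Rank detection}: compute $r$ from $T$.
\item {\bf Decomposition}: compute the $r$ terms of \eqref{eq:decomp} from $T$.
\item {\bf Uniqueness}: give efficiently checkable conditions which ensure that $T$ has no other decomposition into $r$ terms.
\end{itemize}

\subsection{Prior Work}

\paragraph{Generic tensors.}
For format $n\times n\times n$, simultaneous diagonalization \cite{Har70,LRA93} handles $r\le n$. Kruskal's uniqueness theorem \cite{Kru77} reaches about $3n/2$, and Sivan \cite{Siv26} recently gave a polynomial-time algorithm under its hypothesis. Persu \cite{Per18} solved rank detection up to $3n/2$, and Koiran \cite{Koi24} solved all three tasks up to $4n/3$. Kothari, Moitra and Wein \cite{KMW25} solved all three up to $(2-\epsilon)n$, and up to $(1-\epsilon)(n_2+n_3)$ in rectangular formats. Their main tool is the Koszul--Young flattening of Landsberg and Ottaviani \cite{LO13}, which had been applied to decomposition by Oeding and Ottaviani \cite{OO13}.

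\paragraph{The existing proof.}
The only proof we know of the theorem of \cite{KMW25} is the original. It shows that the rank of the flattening is additive over the terms of \eqref{eq:decomp} by isolating a monomial in a determinant. It then intersects the column span with a coordinate subspace, which requires a second and more delicate determinant argument. Next it finds the rank-1 matrices in the intersection, using the algorithm and genericity theorem of Johnston, Lovitz and Vijayaraghavan \cite{JLV23}. Finally it repeats the procedure with two modes exchanged and matches the two outputs. The resulting uniqueness theorem has eleven hypotheses.

\subsection{Our Contributions}

We prove the main theorem of \cite{KMW25} in the following slightly stronger form.

\begin{theorem}[Main theorem]\label{thm:main}
Let $n_1\le n_2\le n_3$, $\alpha=n_3/n_2$ and $0<\epsilon<1$, and suppose $n_1\ge\epsilon^{-1}\lceil\max\{2\alpha,6/\epsilon\}\rceil$. Let $T$ be as in \eqref{eq:decomp}, with generic components and
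\[ r\le(1-\epsilon)(n_2+n_3). \]
There is a deterministic algorithm which, given $T$ and $\epsilon$, computes $r$, recovers the decomposition, and certifies that it is unique. Its runtime is polynomial in $n_3\cdot2^{1/\epsilon}$.
\end{theorem}

The condition on $n_1$ holds eventually when $n_1\to\infty$ and $\alpha=O(1)$. The explicit guarantees depend on the number $q\le n_1$ of slices of $T$ that enter the flattening, and they compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
 & \cite{KMW25} & This paper\\ \hline
Lower bound on $q$ & $(4+5\alpha)(1+1/\alpha)$ & $2\alpha$\\
Upper bound on $r$ & $(n_2+n_3)\bigl(1-\frac{3+\alpha}{q}\bigr)-\frac{q^3}{4}$ & $(n_2+n_3)\bigl(1-\frac3q\bigr)-q$\\
Runtime polynomial in & $n_3\cdot2^{\alpha/\epsilon}$ & $n_3\cdot2^{1/\epsilon}$\\
Hypotheses for uniqueness & eleven & three
\end{tabular}
\end{center}
We also recover the rank detection theorem of \cite{KMW25} with its original parameters. Our algorithm and our uniqueness hypotheses differ from theirs, but no case is lost: Appendix~\ref{app:compare} shows that their hypotheses imply ours. The same proof covers symmetric tensors, which \cite{KMW25} left open. We do not revisit their lower bounds.

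Two ideas shorten the proof. First, we extract from the flattening a space $Z$ that is defined without singling out any coordinate. Generically $Z$ is spanned by the tensors $\bar a^{(\ell)}\otimes\bar a^{(\ell)}\otimes c^{(\ell)}$, where the bar keeps the first $q$ entries. Because the factor $\bar a^{(\ell)}$ is repeated, simultaneous diagonalization applies directly. Second, we bound $\dim Z$ on a very degenerate example in which every $\bar a^{(\ell)}$ is a coordinate vector. There the image of the flattening splits into blocks, and $Z$ can be computed by hand.

\paragraph{Sources of the ideas.}
From \cite{KMW25} we take the choice of flattening, the final linear solve, and the observation that additive rank exposes the image of each term in every minimal decomposition. Lovitz \cite[Lemma~3.1]{Lov26} uses coordinate vectors and vectors in general position to show that a Koszul flattening is invertible. In our notation this is the case $r=q=2p+1$, $n_2=n_3=p+1$ of Section~\ref{sec:pf-rank}, where we run the same argument with repeated coordinate vectors. Passing from $\bar a\otimes c$ to $\bar a\otimes\bar a\otimes c$ to obtain an eigenvalue problem is the dual form of a step in the algorithm of Telen and Vannieuwenhoven \cite{TV22}. That algorithm starts from an ordinary flattening, so it does not reach the overcomplete case.

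\paragraph{Model of computation.}
As in \cite{Koi24,KMW25}, linear systems and eigenvalue problems are solved exactly, at a cost polynomial in their size.

\section{Main Results}

\subsection{Preliminaries}

\subsubsection{Uniqueness and Genericity}

We call \eqref{eq:decomp} \emph{unique} if every decomposition of $T$ into $r$ terms consists of the same summands, in some order. A property holds \emph{generically} if it holds wherever some fixed nonzero polynomial in the components does not vanish. Finitely many generic properties hold together generically. We need one standard fact, which follows by looking at a nonzero minor:
\begin{quote}
$(*)$ If a matrix with polynomial entries has rank $k$ at one point, then it has rank at least $k$ generically.
\end{quote}

\subsubsection{Notation}

Write $[q]=\{1,\dots,q\}$. Fix integers $0\le p<q\le n_1$, and set
\[ s:=\binom{q-1}{p},\qquad m:=\lceil r/q\rceil. \]
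Let $\bar a\in\RR^q$ consist of the first $q$ entries of $a\in\RR^{n_1}$, and let $\bar T\in\RR^{q\times n_2\times n_3}$ consist of the first $q$ slices of $T$. Let $\Lambda^k$ be the $k$th exterior power of $\RR^q$, with its usual basis $e_S$ indexed by the $k$-subsets $S\subseteq[q]$. Thus $e_j\wedge e_S$ is zero if $j\in S$ and is $\pm e_{S\cup\{j\}}$ otherwise. For nonzero $u\in\RR^q$, the space $u\wedge\Lambda^p$ has dimension $s$, as one sees by extending $u$ to a basis.

\subsection{Upper Bounds}

\subsubsection{Koszul--Young Flattenings}

The flattening of $T$ is the linear map $K=K(T):\Lambda^p\otimes\RR^{n_2}\to\Lambda^{p+1}\otimes\RR^{n_3}$ given by
\[ K(\omega\otimes x)=\sum_{i=1}^q(e_i\wedge\omega)\otimes T_i^\top x, \]
where $T_i=(T_{ijk})_{j,k}$ is the $i$th slice. It depends only on $\bar T$, and its matrix is the transpose of the matrix $M(T;p,q)$ of \cite{KMW25}. For any decomposition \eqref{eq:decomp},
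\begin{equation}\label{eq:K}
K(\omega\otimes x)=\sum_{\ell=1}^r\langle b^{(\ell)},x\rangle\,(\bar a^{(\ell)}\wedge\omega)\otimes c^{(\ell)}.
\end{equation}
Hence
\begin{equation}\label{eq:image}
\im K\subseteq\sum_{\ell=1}^r(\bar a^{(\ell)}\wedge\Lambda^p)\otimes c^{(\ell)}.
\end{equation}
Each summand has dimension at most $s$. So $\rank K\le rs$ always, and if $\rank K=rs$ then \eqref{eq:image} is an equality.

\subsubsection{Rank Detection}

\begin{theorem}[Rank detection]\label{thm:rank}
If $(q-p)m\le n_2$ and $(p+1)m\le n_3$, then $\rank K=rs$ for generic components.
\end{theorem}

\noindent In this range $r$ can be read off from $K$. We prove the theorem in Section~\ref{sec:pf-rank}.

\subsubsection{Decomposition Algorithm}

We regard $z\in\RR^q\otimes\RR^q\otimes\RR^{n_3}$ as a $q\times q$ array of vectors $z_{ij}\in\RR^{n_3}$, and write $\pi_i(z):=\sum_je_j\otimes z_{ij}$ for its $i$th slice.

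\begin{definition}
Let $Z=Z(T)$ be the space of arrays $z$ that are symmetric, meaning $z_{ij}=z_{ji}$, and satisfy
\begin{equation}\label{eq:Z}
\sum_{j=1}^q(e_j\wedge e_S)\otimes z_{ij}\in\im K\qquad\text{for all }i\in[q]\text{ and all }S\subseteq[q]\text{ with }|S|=p.
\end{equation}
\end{definition}

These are linear constraints that can be computed from $T$. For $z=\bar a\otimes\bar a\otimes c$, the vector in \eqref{eq:Z} is $a_i(\bar a\wedge e_S)\otimes c$. So when \eqref{eq:image} is an equality, $Z$ contains every $\bar a^{(\ell)}\otimes\bar a^{(\ell)}\otimes c^{(\ell)}$. The algorithm finds these elements as eigenvectors.

\begin{algorithm}\label{alg}
The input is $T,p,q$. If a step cannot be carried out, report failure.
\begin{enumerate}
\item Build $K$, set $r=(\rank K)/s$, and compute a basis of $Z$.
\item For $2\le i\le q$, solve $\pi_1X_i=\pi_i$ for a linear map $X_i:Z\to Z$. Find $r$ independent common eigenvectors of the $X_i$. If the $\ell$th is $z$, with eigenvalues $\lambda_2,\dots,\lambda_q$, put $\hat a^{(\ell)}=(1,\lambda_2,\dots,\lambda_q)$ and $\hat c^{(\ell)}=z_{11}$.
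\item Solve the linear system $\bar T=\sum_\ell\hat a^{(\ell)}\otimes\hat b^{(\ell)}\otimes\hat c^{(\ell)}$ for the vectors $\hat b^{(\ell)}$.
\item Solve the linear system $T=\sum_\ell x^{(\ell)}\otimes\hat b^{(\ell)}\otimes\hat c^{(\ell)}$ for the vectors $x^{(\ell)}$, and output this decomposition.
\end{enumerate}
\end{algorithm}

\noindent The common eigenvectors are found by computing the eigenspaces of $X_2$, splitting each of them with $X_3$, and so on.

\subsubsection{Uniqueness Theorem and Algorithmic Guarantees}

\begin{theorem}[Uniqueness theorem]\label{thm:unique}
Suppose that the decomposition \eqref{eq:decomp} satisfies the following.
\begin{enumerate}[label=(\Alph*)]
\item\label{c:A} Every $a^{(\ell)}_1$ is nonzero, and no two of the vectors $\bar a^{(\ell)}$ are proportional.
\item\label{c:B} $\rank K=rs$.
\item\label{c:C} $\dim Z\le r$.
\end{enumerate}
Then $T$ has rank $r$, the decomposition is unique, and Algorithm~\ref{alg} outputs it.
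\end{theorem}

\noindent All three conditions are checked by linear algebra, so they certify the output of the algorithm.

\begin{theorem}[Success for generic tensors]\label{thm:generic}
If $p\le q-2$, $(q-p)m\le n_2$ and $(p+2)m\le n_3$, then \ref{c:A}--\ref{c:C} hold for generic components.
\end{theorem}

\noindent These theorems are proved in Sections~\ref{sec:pf-unique} and~\ref{sec:pf-generic}. For example, with $n_2=n_3=n$ and $q=2p+2$ we reach $r=(2p+2)\lfloor n/(p+2)\rfloor$. Up to rounding, $p=0$ gives the range of simultaneous diagonalization, $p=1$ gives Koiran's range $4n/3$, and large $p$ approaches $2n$. In general we choose $p$ as follows.

\begin{corollary}[Explicit bounds]\label{cor:params}
Let $N=n_2+n_3$ and $\alpha=\max\{n_2/n_3,\,n_3/n_2\}$, and let the components be generic.
\begin{enumerate}[label=(\alph*)]
\item If $p=\lfloor qn_3/N\rfloor$ and $r\le N(1-\frac{1+\alpha}{q})-q$, then $\rank K=rs$.
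\item Order the last two modes so that $n_2\le n_3$. If $q\ge2\alpha$, $p=q-\lfloor\frac{q+3}{1+\alpha}\rfloor$ and $r\le N(1-\frac3q)-q$, then \ref{c:A}--\ref{c:C} hold.
\end{enumerate}
\end{corollary}

\noindent Part (a) is the rank detection theorem of \cite{KMW25}. Part (b) covers every choice of $n_1,n_2,n_3,q,r$ allowed by their theorem on success for generic tensors.

\begin{corollary}[Symmetric tensors]\label{cor:sym}
Let $q=2p+2$ and $1\le r\le q\lfloor(n-q)/(p+2)\rfloor$. For generic $v^{(1)},\dots,v^{(r)}\in\RR^n$, the decomposition $T=\sum_\ell v^{(\ell)}\otimes v^{(\ell)}\otimes v^{(\ell)}$ satisfies \ref{c:A}--\ref{c:C}.
\end{corollary}

\noindent Taking $p$ to be a large constant gives rank $(2-\epsilon)n$ for all large $n$.

\subsection{Open Problems}

\begin{itemize}
\item Can the runtime be made polynomial in both $n_3$ and $1/\epsilon$?
\item Is Algorithm~\ref{alg} stable under noise when the components are smoothed? Our argument gives no quantitative bounds on singular values.
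\end{itemize}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:rank}}\label{sec:pf-rank}

Since $\rank K\le rs$ always, by $(*)$ it is enough to give one tensor with $\rank K=rs$. Choose a coloring $\chi:[r]\to[q]$ that uses each color at most $m$ times. The \emph{test tensor} has components
\[ a^{(\ell)}=e_{\chi(\ell)},\qquad b^{(\ell)}=(1,\ell,\dots,\ell^{n_2-1}),\qquad c^{(\ell)}=(1,\ell,\dots,\ell^{n_3-1}). \]
By the Vandermonde determinant, any set of at most $n_2$ of the $b^{(\ell)}$ is linearly independent, and so is any set of at most $n_3$ of the $c^{(\ell)}$. For $J\subseteq[q]$, put $C_J:=\Span\{c^{(\ell)}:\chi(\ell)\in J\}$.

For a $p$-set $S$, formula \eqref{eq:K} reads
\[ K(e_S\otimes x)=\sum_{\ell\,:\,\chi(\ell)\notin S}\pm\langle b^{(\ell)},x\rangle\;e_{S\cup\{\chi(\ell)\}}\otimes c^{(\ell)}. \]
The sum has at most $(q-p)m\le n_2$ terms, so we can choose $x$ to make any one coefficient $1$ and the others $0$. Therefore $\im K$ is spanned by the vectors $e_U\otimes c^{(\ell)}$ with $|U|=p+1$ and $\chi(\ell)\in U$. In other words,
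\begin{equation}\label{eq:blocks}
\im K=\bigoplus_{|U|=p+1}e_U\otimes C_U.
\end{equation}
Each $U$ involves at most $(p+1)m\le n_3$ of the $c^{(\ell)}$, so the spanning vectors are linearly independent. There are $rs$ of them, because each color lies in $s$ of the sets $U$. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}\label{sec:pf-unique}

\paragraph{Every decomposition gives a basis of $Z$.}
Let $T=\sum_{\ell=1}^ru^{(\ell)}\otimes v^{(\ell)}\otimes w^{(\ell)}$ be any decomposition into $r$ terms. By \ref{c:B} and \eqref{eq:image}, $\bar T$ has no decomposition into fewer than $r$ terms. In particular $T$ has rank $r$. Moreover,
\begin{equation}\label{eq:indep}
\{\bar u^{(\ell)}\otimes w^{(\ell)}\}_{\ell\in[r]}\quad\text{and}\quad\{v^{(\ell)}\otimes w^{(\ell)}\}_{\ell\in[r]}\quad\text{are each linearly independent.}
\end{equation}
Indeed, if one member of either family were a combination of the others, then substituting and regrouping would express $\bar T$ with $r-1$ terms.

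By \ref{c:B}, the inclusion \eqref{eq:image} is an equality for this decomposition, so the $r$ tensors $\bar u^{(\ell)}\otimes\bar u^{(\ell)}\otimes w^{(\ell)}$ lie in $Z$. They are linearly independent by \eqref{eq:indep}. By \ref{c:C}, they form a basis of $Z$.

\paragraph{The algorithm succeeds.}
Apply this to the given decomposition. The tensors $z^{(\ell)}:=\bar a^{(\ell)}\otimes\bar a^{(\ell)}\otimes c^{(\ell)}$ form a basis of $Z$, and
\[ \pi_i(z^{(\ell)})=a_i^{(\ell)}\;\bar a^{(\ell)}\otimes c^{(\ell)}. \]
By \ref{c:A} and \eqref{eq:indep}, $\pi_1$ is injective on $Z$. So the equation $\pi_1X_i=\pi_i$ has exactly one solution, namely
\[ X_iz^{(\ell)}=\bigl(a_i^{(\ell)}/a_1^{(\ell)}\bigr)\,z^{(\ell)}. \]
By \ref{c:A}, different $\ell$ give different tuples of eigenvalues. Hence the common eigenvectors are exactly the nonzero multiples of the $z^{(\ell)}$. After reordering, $\hat a^{(\ell)}$ and $\hat c^{(\ell)}$ are nonzero multiples of $\bar a^{(\ell)}$ and $c^{(\ell)}$. Suitable multiples of the $b^{(\ell)}$ and the $a^{(\ell)}$ then solve Steps 3 and 4, and by \eqref{eq:indep} neither system has another solution. So the output is \eqref{eq:decomp}.

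\paragraph{The decomposition is unique.}
Return to the arbitrary decomposition. Since $\pi_i(\bar u^{(\ell)}\otimes\bar u^{(\ell)}\otimes w^{(\ell)})=u_i^{(\ell)}\,\bar u^{(\ell)}\otimes w^{(\ell)}$ and $\pi_1$ is injective on $Z$, we have $u_1^{(\ell)}\ne0$. The same formula now shows that the basis $\{\bar u^{(\ell)}\otimes\bar u^{(\ell)}\otimes w^{(\ell)}\}$ consists of common eigenvectors of the $X_i$. After reordering the terms and moving scalars into $v^{(\ell)}$, we may thus assume $\bar u^{(\ell)}=\hat a^{(\ell)}$ and $w^{(\ell)}=\hat c^{(\ell)}$. Then the $v^{(\ell)}$ solve Step 3 and the $u^{(\ell)}$ solve Step 4. So this decomposition is also the output of the algorithm. \qed

\subsection{Proof of Theorem~\ref{thm:generic}}\label{sec:pf-generic}

Condition \ref{c:A} is generic because $q\ge2$, and \ref{c:B} is Theorem~\ref{thm:rank}. It remains to prove \ref{c:C}. The test tensor violates \ref{c:A}, but this does not matter, since the conditions are verified separately.

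\paragraph{The test tensor satisfies \ref{c:C}.}
Let $z\in Z$ and $i,j\in[q]$. By \eqref{eq:blocks}, the constraints \eqref{eq:Z} say that
\[ z_{ij}\in C_U\qquad\text{whenever }j\in U\text{ and }|U|=p+1. \]
Choose $J\subseteq[q]$ of size $p+2$ that contains $i$ and $j$. At most $(p+2)m\le n_3$ of the $c^{(\ell)}$ have a color in $J$, so $C_J=\bigoplus_{k\in J}C_{\{k\}}$. Therefore
\[ z_{ij}\in\bigcap_{k\in J\setminus\{j\}}C_{J\setminus\{k\}}=C_{\{j\}}. \]
By symmetry, $z_{ij}=z_{ji}\in C_{\{i\}}$ as well. So $z_{ij}=0$ for $i\ne j$, while $z_{jj}\in C_{\{j\}}$. This gives $\dim Z\le\sum_j\dim C_{\{j\}}=r$.

\paragraph{Passing to generic components.}
Let $\Phi$ be the linear map that sends a symmetric array to the list of the $t=q\binom qp$ vectors in \eqref{eq:Z}. It does not depend on $T$. The space $Z$ is the kernel of $\Phi$ modulo $(\im K)^t$, so
\[ \dim Z=\tbinom{q+1}{2}n_3-\rank\,[\,\Phi\mid I_t\otimes K\,]+t\cdot\rank K. \]
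For generic components, $\rank K=rs$, just as for the test tensor. By $(*)$, the other rank is generically at least its value at the test tensor. Hence $\dim Z\le r$ generically. \qed

\subsection{Proofs of Corollary~\ref{cor:params} and Theorem~\ref{thm:main}}

For any $\beta\ge0$, the bound $r\le N(1-\beta/q)-q$ implies
\begin{equation}\label{eq:m}
m\le\frac rq+1\le\frac Nq\Bigl(1-\frac\beta q\Bigr)\le\frac N{q+\beta}.
\end{equation}

For part (a), take $\beta=1+\alpha$. We have $q-p\le qn_2/N+1\le(q+\beta)n_2/N$ and $p+1\le qn_3/N+1\le(q+\beta)n_3/N$. Multiplying by \eqref{eq:m} gives the hypotheses of Theorem~\ref{thm:rank}.

For part (b), take $\beta=3$. Since $q\ge2\alpha\ge2$, we have $2\le q-p\le\lfloor(q+3)/2\rfloor\le q$, so $0\le p\le q-2$. Since $1/(1+\alpha)=n_2/N$, the choice of $p$ gives $q-p\le(q+3)n_2/N$ and $p+2\le(q+3)n_3/N$. Multiplying by \eqref{eq:m} gives the hypotheses of Theorem~\ref{thm:generic}.

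For Theorem~\ref{thm:main}, put $q=\lceil\max\{2\alpha,6/\epsilon\}\rceil$. Then $3/q\le\epsilon/2$ and $q\le\epsilon n_1\le\epsilon N/2$, so part (b) applies to every $r\le(1-\epsilon)N$. By Theorem~\ref{thm:unique}, Algorithm~\ref{alg} finds $r$ and the decomposition, and checking \ref{c:A}--\ref{c:C} certifies uniqueness. All matrices involved have size polynomial in $n_3$ and $\binom qp+\binom q{p+1}=\binom{q+1}{q-p}$. If $6/\epsilon\ge2\alpha$, this binomial coefficient is at most $2^{q+1}=2^{O(1/\epsilon)}$. Otherwise $q\le2\alpha+1$, so $q-p\le3$ and it is at most $(n_3+1)^3$. \qed

\subsection{Proof of Corollary~\ref{cor:sym}}

Sections~\ref{sec:pf-rank} and~\ref{sec:pf-generic} use only three properties of the test tensor: $\bar a^{(\ell)}=e_{\chi(\ell)}$, any set of at most $(q-p)m$ of the $b^{(\ell)}$ is independent, and any set of at most $(p+2)m$ of the $c^{(\ell)}$ is independent. Here $(q-p)m=(p+2)m\le n-q$, so all three hold for
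\[ a^{(\ell)}=b^{(\ell)}=c^{(\ell)}=(e_{\chi(\ell)},\,1,\ell,\dots,\ell^{n-q-1})\in\RR^q\times\RR^{n-q}. \]
The entries of $K$ are polynomials in the $v^{(\ell)}$, so $(*)$ yields \ref{c:B} and \ref{c:C} as before. Condition \ref{c:A} is again generic. \qed

\appendix

\section{Comparison of the Uniqueness Theorems}\label{app:compare}

Nothing above depends on this appendix. It shows that Theorem~\ref{thm:unique} applies to every decomposition, generic or not, that the uniqueness theorem of \cite{KMW25} covers. Roman numerals and the matrices $N',P'$ refer to that theorem, which assumes $1\le p\le q-2$.

\begin{proposition}
Hypotheses (i), (ii), (vi), (ix) and (xi) of the uniqueness theorem of \cite{KMW25} imply \ref{c:A}--\ref{c:C}.
\end{proposition}

\begin{proof}
Their (i) and (ii) give \ref{c:A}, and their (vi) is \ref{c:B}. So \eqref{eq:image} is an equality and the sum in it is direct.

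Let $R=\{q-p+1,\dots,q\}$ and $E=(\RR^q\wedge e_R)\otimes\RR^{n_3}$. Complement the sets that index $N'$. Up to signs of rows and columns, its columns become the vectors $(\bar a^{(\ell)}\wedge e_S)\otimes c^{(\ell)}$ with $1\notin S$ and $S\ne R$, taken modulo $E$. Hypothesis (ix) says that these are independent. Together with the vectors for $S=R$ they span $\im K$, because $a_1^{(\ell)}\ne0$. Hence
\begin{equation}\label{eq:cap}
\im K\cap E=\Span\{(\bar a^{(\ell)}\wedge e_R)\otimes c^{(\ell)}:\ell\in[r]\}.
\end{equation}

Let $y=\sum_je_j\otimes y_j$ be a slice of some $z\in Z$. We claim that $y$ is a combination of the $\bar a^{(\ell)}\otimes c^{(\ell)}$. By \eqref{eq:Z} with $S=R$ and \eqref{eq:cap}, we can subtract such a combination to make $y_j=0$ for all $j\notin R$. The new $y$ still satisfies \eqref{eq:Z}. For $j\in R$, taking $S=(R\setminus\{j\})\cup\{2\}$ gives $(e_2\wedge e_R)\otimes y_j\in\im K$. By \eqref{eq:cap},
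\[ e_2\otimes y_j=\sum_\ell\lambda_\ell\,(a_1^{(\ell)},\dots,a_{q-p}^{(\ell)})\otimes c^{(\ell)} \]
for some scalars $\lambda_\ell$. The $2\times2$ minors of this matrix vanish, and they are the entries of $P'\cdot(\lambda_\ell\lambda_{\ell'})_{\ell<\ell'}$. Hypothesis (xi) says that $P'$ is injective, so at most one $\lambda_\ell$ is nonzero. Comparing first rows shows that none is. Thus $y_j=0$, which proves the claim.

It follows that $z=\sum_\ell u^{(\ell)}\otimes\bar a^{(\ell)}\otimes c^{(\ell)}$ for some $u^{(\ell)}\in\RR^q$. Symmetry of $z$ gives $\sum_\ell(\bar a^{(\ell)}\wedge u^{(\ell)})\otimes c^{(\ell)}=0$. Wedge this with any $\omega\in\Lambda^{p-1}$. Since the sum in \eqref{eq:image} is direct, $\bar a^{(\ell)}\wedge u^{(\ell)}\wedge\omega=0$ for every $\ell$ and $\omega$. As $p+1\le q$, each $u^{(\ell)}$ is a multiple of $\bar a^{(\ell)}$. Hence $\dim Z\le r$.
\end{proof}

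\end{document}
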